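\documentclass[a4paper,11pt,oneside,reqno]{amsart}

\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\W}{\mathscr{W}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\ct}{\mathbin{\square}}
\newcommand{\co}{{}^{\mathrm{co}}}
\newcommand{\ad}{\triangleleft}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
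\newtheorem{example}[definition]{Example}
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}

\title[Codifferential Calculi as Relative Koszul Complexes]{Codifferential Calculi as Relative Koszul Complexes and Differential Forms on Quantized Flag Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $U$ be a Hopf algebra which is faithfully flat over a right coideal subalgebra $H$. We determine the maximal prolongation of every equivariant first-order codifferential calculus on $U/UH^+$. This was previously known only when $H$ is a sub-bialgebra and the coaction on the quantum tangent space is trivial. If $U$ is pointed, or $H$ is a Hopf subalgebra with bijective antipode, the answer is a relative Koszul complex. We also remove both restrictions from the duality between codifferential and differential calculi. As an application, we obtain covariant Dolbeault complexes of classical dimension on the quantized full flag manifolds of all types other than $G_2$, $F_4$ and $E_8$, and we show that their preduals are homotopy equivalent to induced Bernstein--Gelfand--Gelfand complexes. On every quantized flag manifold of type $A$, full or partial, we obtain a de Rham complex with classical dimension and classical Betti numbers. These applications hold whenever $q$ is not a root of unity.
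\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A noncommutative algebra carries no preferred de Rham complex. One usually chooses a first-order differential calculus and passes to its maximal prolongation. For a $q$-deformed homogeneous space, the basic test of such a choice is whether the forms of each degree have the same rank as in the classical case. Heckenberger and Kolb \cite{HK06} constructed de Rham complexes that pass this test on the quantized irreducible flag manifolds, and later recovered them from Bernstein--Gelfand--Gelfand (BGG) resolutions \cite{HK07b}. Tanisaki \cite{Tan} has recently given another construction of their Dolbeault complexes, and computed the cohomology with coefficients in homogeneous bundles.

Outside the irreducible case, the first-order theory is well developed. Matassa \cite{Mat} constructs covariant first-order calculi from chains of Levi subalgebras. Carotenuto, Hohlweg and Papi \cite{CHP} prove that Lusztig's root vectors span a quantum tangent space exactly when the reduced decomposition comes, up to commutation, from a chain of cominuscule parabolic quotients. Such chains exist in all types except $G_2$, $F_4$ and $E_8$. Much less is known in higher degrees. \'O~Buachalla and Somberg \cite{OS} proved classical dimension for a Dolbeault complex on the full flag manifolds of type $A$, and the Dolbeault complex in type $B_2$ has been treated by Carotenuto, \'O~Buachalla and Pagani, as reported in \cite{CHP}. To our knowledge, the only non-irreducible flag manifold with a known de Rham complex of classical dimension is the full flag manifold of $SU_3$ \cite{COR}.

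Benner \cite{Ben} approaches these questions from the dual side, building on \cite{Doi,BM}. Let $H$ be a right coideal subalgebra of a Hopf algebra $U$ which is faithfully flat over $H$ on both sides, and let $C=U/UH^+$. He classifies the equivariant first-order codifferential calculi on $C$ by quantum tangent spaces $T\subseteq C^+$, and defines their maximal prolongations. His structure theorem \cite[Theorem 5.10]{Ben} identifies the maximal prolongation with an induced quadratic coalgebra, and his duality theorem \cite[Theorem 6.9]{Ben} shows that it is predual to the maximal prolongation of the associated differential calculus. Both theorems require that $H$ is a sub-bialgebra and that the right $C$-coaction on $T$ is trivial. The second requirement already fails for the full flag manifold of $SU_3$ (Remark \ref{RemExamples}).

In this article we remove both requirements. First, we describe the maximal prolongation for arbitrary $H$ and $T$ by a recursion (Theorem \ref{ThmRecursion}). Under a flatness condition, which is automatic if $U$ is pointed or if $H$ is a Hopf subalgebra with bijective antipode, we also obtain a closed formula (Theorem \ref{ThmKoszulComplex}). The tangent space determines an $H$-bimodule $\cT$ with $H\subseteq\cT\subseteq U$. Put $\cE=\cT/H$, and let $\cR$ be the kernel of the multiplication $\cE\otimes_H\cE\to U/\cT$. Then the component of degree $n$ is
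\[
U\otimes_H\Big(\bigcap_{i+j+2=n}\cE^{\otimes_H i}\otimes_H\cR\otimes_H\cE^{\otimes_H j}\Big)\otimes_H k,
\]
and the differential is that of the relative bar complex. Second, we prove the duality theorem for all finite-dimensional $T$ (Theorem \ref{ThmDuality}).

The closed formula turns the question of classical dimension into a question about straightening relations in $U$. Consider a flag manifold of complex dimension $d$ which admits a cominuscule chain (Definition \ref{DefChain}), and let $q$ not be a root of unity. We show that the associated Dolbeault complexes have dimension $\binom dn$ in degree $n$ (Theorem \ref{ThmDimension}). This covers the full flag manifolds of types $A_r$, $B_r$, $C_r$, $D_r$, $E_6$ and $E_7$, and many partial ones. For a smaller class, which contains all flag manifolds of type $A$ and some non-irreducible ones of types $D_r$ and $E_6$, we obtain a de Rham complex of dimension $\binom{2d}n$ in degree $n$. Its Betti numbers are those of the classical flag manifold (Theorem \ref{ThmCohomology}). Benner leaves open how codifferential calculi are related to BGG resolutions. For the Dolbeault cocalculi above we give an answer: the maximal prolongation is the direct sum of an induced BGG complex and a contractible complex (Theorem \ref{ThmBGG}). We make no claim about flag manifolds without a cominuscule chain.

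Several ingredients come from earlier work. Koszul complexes inside bar complexes go back to Priddy \cite{Pri}; see \cite{PP} and, for noncommutative base rings, \cite{Pos}. For calculi on Hopf algebras, the description of the degree two relations through products of tangent vectors is known, see \cite{SS}. On quantum homogeneous spaces, quadratic presentations of differential calculi have been obtained from an auxiliary framing calculus \cite{OB,COR}. The tangent spaces in Section \ref{SecFlags} are, up to conventions, the cominuscule case of those in \cite{Mat}. Our contribution there concerns the degrees $n\ge2$.

\medskip
\emph{Summary of the Paper.} Section \ref{SecPrelim} fixes notation and proves two lemmas on the universal codifferential calculus. Section \ref{SecProlongation} contains the two descriptions of the maximal prolongation. In Section \ref{SecKoszul} we give a criterion for it to have classical dimension and to be induced from a resolution of the trivial module. Section \ref{SecDuality} treats duality, and Section \ref{SecFlags} treats quantized flag manifolds.

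\section{Preliminaries on codifferential calculi}\label{SecPrelim}

We work over a field $k$ of characteristic different from $2$. We use Sweedler notation, and the notation of \cite{Ben} for categories of relative Hopf modules. The cotensor product over a coalgebra $C$ is written $\ct$.

\subsection{The universal codifferential calculus}

A \emph{first-order codifferential calculus} over $C$ is a $C$-bicomodule $\W_1$ with a coderivation $\delta\colon\W_1\to C$ for which $w\mapsto w_{(-1)}\otimes\delta(w_{(0)})$ is injective. The universal one is
\[
\W_1^u=(C\otimes C)/\Delta(C),\qquad \delta[c\otimes c']=\varepsilon(c)c'-\varepsilon(c')c.
\]
We regard any other one as a sub-bicomodule of $\W_1^u$ through $w\mapsto[w_{(-1)}\otimes\delta(w_{(0)})]$, see \cite[Section 3.1]{Ben}.

Put $\check\delta(v\otimes w)=[\delta(v)\otimes\delta(w)]$. The \emph{maximal prolongation} $\W_\bullet$ of $\W_1$ has $\W_0=C$. Its component $\W_2$ is the largest sub-bicomodule of $\W_1\ct\W_1$ that $\check\delta$ maps into $\W_1$. For $n\ge2$ one sets
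\begin{equation}\label{eq:max}
\W_n=\bigcap_{i+j+2=n}\W_1^{\ct i}\ct\W_2\ct\W_1^{\ct j},\qquad \delta|_{\W_n}=\sum_{i=1}^{n-1}(-1)^{i-1}\check\delta_i,
\end{equation}
where $\check\delta_i$ applies $\check\delta$ to the factors $i$ and $i+1$. With the coproduct of the cotensor coalgebra, this is a dg coalgebra \cite[Proposition 3.17]{Ben}. It is a dg subcoalgebra of the maximal prolongation $\W^u_\bullet$ of $\W^u_1$, whose components are $\W_n^u=(\W_1^u)^{\ct n}$. For $w=w_1\ct\dots\ct w_n\in\W_n^u$ with $n\ge2$, the two outer components of the co-Leibniz rule read
\begin{align}
(\delta w)_{(-1)}\otimes(\delta w)_{(0)}&=w_{(-1)}\otimes\delta(w_{(0)})+\delta(w_1)\otimes(w_2\ct\dots\ct w_n),\label{eq:left}\\
(\delta w)_{(0)}\otimes(\delta w)_{(1)}&=\delta(w_{(0)})\otimes w_{(1)}+(-1)^{n-1}(w_1\ct\dots\ct w_{n-1})\otimes\delta(w_n).\label{eq:right}
\end{align}

Our first observation is that one need not pass to a largest sub-bicomodule.

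\begin{lemma}\label{LemIntrinsic}
For $n\ge2$ we have $\W_n=\{w\in\W_1^{\ct n}\mid\delta w\in\W_1^{\ct(n-1)}\}$.
\end{lemma}

\begin{proof}
Let $\bar\delta\colon\W_1\ct\W_1\to\W_1^u/\W_1$ be induced by $\check\delta$. For $n=2$ the last terms of \eqref{eq:left} and \eqref{eq:right} vanish modulo $\W_1$. Hence $\bar\delta$ is bicolinear and $\W_2=\ker\bar\delta$. Now let $w$ belong to the right-hand side, and project the $i$-th factor of $\delta w$ to $\W_1^u/\W_1$. The result is zero, and the projection kills $\check\delta_l w$ for $l\ne i$. Thus $\bar\delta$, applied to the factors $i$ and $i+1$, kills $w$. As $\ct$ is left exact, $w\in\W_n$. The other inclusion is clear.
\end{proof}

For $c_0,\dots,c_n\in C$ put $\{c_0\}=c_0$ and
\[
\{c_0,\dots,c_n\}=[c_0\otimes c_{1(1)}]\otimes[c_{1(2)}\otimes c_{2(1)}]\otimes\dots\otimes[c_{n-1(2)}\otimes c_n]\in\W_n^u.
\]

\begin{lemma}\label{LemBrackets}
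These elements span $\W^u_n$, and
\[
\delta\{c_0,\dots,c_n\}=\sum_{i=0}^n(-1)^i\varepsilon(c_i)\{c_0,\dots,\widehat{c_i},\dots,c_n\}.
\]
\end{lemma}

\begin{proof}
The map $\varepsilon\otimes\id$ is a right colinear retraction of $\Delta$, so the projection $C\otimes C\to\W_1^u$ splits as a map of right comodules. Therefore $c\otimes m\mapsto[c\otimes m_{(-1)}]\otimes m_{(0)}$ maps $C\otimes M$ onto $\W_1^u\ct M$ for every left comodule $M$. The first claim follows by induction.

For $n=1$ the formula is the definition of $\delta$. For $n=2$ we have
\begin{align*}
\delta\{a,b,c\}&=\big[(\varepsilon(a)b_{(1)}-\varepsilon(b_{(1)})a)\otimes(\varepsilon(b_{(2)})c-\varepsilon(c)b_{(2)})\big]\\
&=\varepsilon(a)\{b,c\}-\varepsilon(b)\{a,c\}+\varepsilon(c)\{a,b\}.
\end{align*}
In general, put $Z_0=\varepsilon(c_0)\{c_1,\dots,c_n\}$, $Z_{n-1}=\varepsilon(c_n)\{c_0,\dots,c_{n-1}\}$, and $Z_i=\{c_0,\dots,c_i\}\otimes\{c_{i+1},\dots,c_n\}$ for $0<i<n-1$. The case $n=2$ gives
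\[
\check\delta_i\{c_0,\dots,c_n\}=Z_{i-1}-\varepsilon(c_i)\{c_0,\dots,\widehat{c_i},\dots,c_n\}+Z_i.
\]
In the alternating sum \eqref{eq:max} the terms $Z_i$ telescope to $Z_0+(-1)^nZ_{n-1}$.
\end{proof}

\subsection{Quantum tangent spaces}

For the rest of the paper, $U$ is a Hopf algebra and $H$ is a right coideal subalgebra over which $U$ is faithfully flat on both sides. We put $C=U/UH^+$ and $e=[1]\in C$. For a left $C$-comodule $M$ we write $\co M=\{m\mid m_{(-1)}\otimes m_{(0)}=e\otimes m\}$. We use the equivalences of Schneider and Takeuchi, see \cite{Schn}, \cite[Theorem 1]{Tak} and \cite[Section 4.2]{Ben}:
\begin{itemize}
\item[(S)] The functors $U\otimes_H-$ and $\co(-)$ are inverse equivalences between ${}_H\M$ and ${}^C_U\M$, and also between ${}_H\M^C$ and ${}_U^C\M^C$.
\item[(T)] The functors $-\otimes_Hk$ and $-\ct U$ are inverse equivalences between $\M_H^U$ and $\M^C$.
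\end{itemize}

A \emph{quantum tangent space} is a subspace $T\subseteq C^+$ with $HT\subseteq T$ and $\Delta(T)\subseteq(ke\oplus T)\otimes C$. It is a right $C$-comodule by $t\mapsto(t_{(1)}-\varepsilon(t_{(1)})e)\otimes t_{(2)}$. By \cite[Theorem 5.6]{Ben}, the $U$-equivariant first-order codifferential calculi are exactly the objects $\W_1=U\otimes_HT$, with $\delta(x\otimes t)=xt$. The embedding into $\W_1^u$ is
\begin{equation}\label{eq:embedding}
x\otimes t\mapsto[[x_{(1)}]\otimes x_{(2)}t],
\end{equation}
and it is an isomorphism for $T=C^+$ \cite[Example 5.7]{Ben}. The maximal prolongation is again equivariant \cite[Proposition 5.3]{Ben}. By (S) we can therefore write
\[
\W_n=U\otimes_H\fC_n,\qquad\fC_n:=\co\W_n,\qquad \fC_0=k,\quad\fC_1\cong T.
\]

\section{The maximal prolongation of an equivariant cocalculus}\label{SecProlongation}

In this section $T$ is an arbitrary quantum tangent space.

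\subsection{A recursive description}

The next result computes the $H$-modules $\fC_n$ and the differential degree by degree. It needs no further hypothesis.

\begin{theorem}\label{ThmRecursion}
For $n\ge2$, the differential restricts to an isomorphism of $H$-modules
\[
\fC_n\xrightarrow{\ \sim\ }\big\{z\in U\otimes_H\fC_{n-1}\ \big|\ \delta z=0,\ \ z_{(-1)}\otimes z_{(0)}\in(ke\oplus T)\otimes\W_{n-1}\big\}.
\]
Its inverse is $s(z)=[e\otimes z_{(-1)}]\otimes z_{(0)}$.
\end{theorem}

\begin{proof}
By \eqref{eq:embedding}, $\co\W_1$ consists of the elements $[e\otimes t]$ with $t\in T$, and $\delta[e\otimes t]=t$. An element of $\fC_n$ thus has the form $w=\sum_i[e\otimes t_i]\otimes w_i'$ with $w_i'\in\W_{n-1}$. For $z=\delta w$, equation \eqref{eq:left} gives
\[
z_{(-1)}\otimes z_{(0)}=e\otimes z+\sum_it_i\otimes w'_i.
\]
So $z$ lies in the right-hand side, and $s(z)=w$ because $[e\otimes e]=0$.

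On $\W^u_\bullet$ we have $s\{c_0,\dots,c_p\}=\{e,c_0,\dots,c_p\}$, which we take as the definition of $s$ for $p=0$. Lemma \ref{LemBrackets} shows that $\delta s+s\delta=\id$ in positive degrees. If $z$ lies in the right-hand side, then $s(z)$ is a coinvariant element of $\W_1^{\ct n}$ with $\delta s(z)=z$. By Lemma \ref{LemIntrinsic} it belongs to $\fC_n$.
\end{proof}

\subsection{A monoidal functor}

For the closed formula we use the following condition.
\begin{itemize}
\item[(F)] Every object of $\M_H^U$ is flat as a right $H$-module.
\end{itemize}
The next lemma is known. We include its short proof.

\begin{lemma}\label{LemFlat}
Condition \textup{(F)} holds if $U$ is pointed, and also if $H$ is a Hopf subalgebra with bijective antipode.
\end{lemma}

\begin{proof}
If $U$ is pointed, the simple $C$-comodules are the lines $k[g]$ with $g\in U$ group-like \cite[Corollary 5.3.5]{Mon}. Under (T) they correspond to the free modules $gH$. Hence objects of finite length are free over $H$, and every object is a directed union of these.

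In the second case let $X\in\M_H^U$ and $V\in{}_H\M$. Then $V\otimes X$ is an object of $\M_H^U$, with the coaction of $X$ and the action $(v\otimes x)h=S^{-1}(h_{(1)})v\otimes xh_{(2)}$. Since $v\otimes xh=(h_{(1)}v\otimes x)h_{(2)}$, the flip identifies $(V\otimes X)\otimes_Hk$ with $X\otimes_HV$. By (T) this is exact in $V$.
\end{proof}

The category ${}_H\M_H^U$ is monoidal under $\otimes_H$, with the diagonal coaction. By (S) and (T), the functor
\[
\Ind\colon{}_H\M_H^U\to{}_U^C\M^C,\qquad \Ind M=U\otimes_HM\otimes_Hk,
\]
is exact and faithful. We write $x(m_1|\dots|m_n)$ for $x\otimes m_1\otimes\dots\otimes m_n\otimes1\in\Ind(M_1\otimes_H\dots\otimes_HM_n)$. The following lemma replaces \cite[Proposition 4.9]{Ben}, which treats trivial coactions. Related monoidal equivalences appear in \cite{Scha}.

\begin{lemma}\label{LemMonoidal}
Assume \textup{(F)}. For $M,N\in{}_H\M^U_H$ the map
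\[
\xi\colon\Ind(M\otimes_HN)\to\Ind M\ct\Ind N,\qquad x(m|n)\mapsto x_{(1)}(m_{(0)})\otimes x_{(2)}m_{(1)}(n),
\]
is a natural and associative isomorphism in ${}_U^C\M^C$. In particular, $\otimes_H$ is exact in both variables on ${}_H\M_H^U$.
\end{lemma}

\begin{proof}
Give $X=U\otimes_HM$ the diagonal $U$-coaction. Then $X\in\M_H^U$ and $X\otimes_Hk=\Ind M$. By (T) we have $X\cong\Ind M\ct U$. In other words, there is an exact sequence
\[
0\to X\to\Ind M\otimes U\to\Ind M\otimes C\otimes U
\]
in $\M_H^U$, where $H$ acts and $U$ coacts on the last tensor factors. The image and the cokernel of the last map are flat by (F). So the sequence stays exact when tensored over $H$ with $N\otimes_Hk$, which says that $\xi$ is bijective. Naturality, associativity and compatibility with the action and coactions are read off from the formula. Finally, $\otimes_H$ is right exact, and it is left exact because $\ct$ is.
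\end{proof}

\subsection{The relative Koszul complex}

Assume (F), and put
\[
\cT=\{x\in U\mid[x_{(1)}]\otimes x_{(2)}\in(ke\oplus T)\otimes U\}.
\]
This is the subobject of $U$ in $\M_H^U$ that corresponds to $ke\oplus T\subseteq C$ under (T). It contains $H$. It is stable under left multiplication by $H$, since $HT\subseteq T$ and $\Delta(H)\subseteq H\otimes U$. Hence $\cE=\cT/H$ lies in ${}_H\M_H^U$, and the product of $U$ induces a morphism $\mu\colon\cE\otimes_H\cE\to U/\cT$. We set $\cR=\ker\mu$, $\cK_0=H$, $\cK_1=\cE$ and
\[
\cK_n=\bigcap_{i+j+2=n}\cE^{\otimes_Hi}\otimes_H\cR\otimes_H\cE^{\otimes_Hj}\ \subseteq\ (U/H)^{\otimes_Hn}\qquad(n\ge2).
\]
The inclusions implicit here are justified by Lemma \ref{LemMonoidal}. Recall that the normalized relative bar complex has the terms $\Ind((U/H)^{\otimes_Hn})$ and the differential
\begin{equation}\label{eq:bar}
\begin{split}
b\big(x(y_1|\dots|y_n)\big)={}&xy_1(y_2|\dots|y_n)+\sum_{i=1}^{n-1}(-1)^ix(y_1|\dots|y_iy_{i+1}|\dots|y_n)\\
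&+(-1)^n\varepsilon(y_n)\,x(y_1|\dots|y_{n-1}).
\end{split}
\end{equation}

\begin{theorem}\label{ThmKoszulComplex}
Assume \textup{(F)} and let $T$ be any quantum tangent space. There is an isomorphism of $U$-equivariant dg coalgebras
\[
\W_\bullet\cong U\otimes_H\cK_\bullet\otimes_Hk,
\]
where the right-hand side carries the differential \eqref{eq:bar} and the coproduct
\[
x(y_1|\dots|y_n)\mapsto\sum_{i=0}^nx_{(1)}(y_{1(1)}|\dots|y_{i(1)})\otimes x_{(2)}y_{1(2)}\cdots y_{i(2)}(y_{i+1}|\dots|y_n).
\]
In particular $\fC_n\cong\cK_n\otimes_Hk$.
\end{theorem}

\begin{proof}
We have $(U/H)\otimes_Hk=C/ke\cong C^+$ in ${}_H\M^C$, and $\cE\otimes_Hk$ corresponds to $T$. By \eqref{eq:embedding}, the map $x(y)\mapsto\{[x_{(1)}],[x_{(2)}y]\}$ is an isomorphism $\Ind(U/H)\to\W_1^u$ which takes $\Ind\cE$ onto $\W_1$. Composing with iterates of $\xi$, we get isomorphisms $\theta\colon\Ind((U/H)^{\otimes_Hn})\to\W_n^u$, namely
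\[
\theta\big(x(y_1|\dots|y_n)\big)=\big\{[x_{(1)}],\ [x_{(2)}y_{1(1)}],\ [x_{(3)}y_{1(2)}y_{2(1)}],\ \dots,\ [x_{(n+1)}y_{1(n)}\cdots y_{n-1(2)}y_n]\big\}.
\]
Number the entries on the right from $0$ to $n$, and put $y_0=x$. Applying $\varepsilon$ to entry $i<n$ has the effect of multiplying $y_i$ with $y_{i+1}$, and applying it to entry $n$ has the effect of applying $\varepsilon$ to $y_n$. Thus $\delta\theta=\theta b$ by Lemma \ref{LemBrackets}. The formula for $\xi$ shows that the coproduct of $\W_\bullet^u$ corresponds to the one in the statement.

For $y,z\in\cT$ we have $b(x(y|z))\equiv-x(yz)$ modulo $\Ind\cE$. By Lemma \ref{LemIntrinsic}, $\theta$ therefore identifies $\W_2$ with $\ker(\Ind\mu)=\Ind\cR$. By Lemma \ref{LemMonoidal}, it identifies $\W_1^{\ct i}\ct\W_2\ct\W_1^{\ct j}$ with $\Ind(\cE^{\otimes_Hi}\otimes_H\cR\otimes_H\cE^{\otimes_Hj})$. An exact functor preserves finite intersections, so $\W_n$ corresponds to $\Ind\cK_n$.
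\end{proof}

\begin{remark}
Suppose in addition that $H$ is a sub-bialgebra and that the coaction on $T$ is trivial. Then (T) gives $\cE^{\otimes_Hn}\cong T^{\otimes n}\otimes H$ and $\cR\cong\check R\otimes H$ for a subspace $\check R\subseteq T\otimes T$. Hence $\fC_n=\bigcap T^{\otimes i}\otimes\check R\otimes T^{\otimes j}$, which is the quadratic coalgebra of \cite[Theorem 5.10]{Ben}.
\end{remark}

\section{Koszul tangent spaces}\label{SecKoszul}

We assume (F) in this section. Recall that a connected graded algebra $N$ is \emph{Koszul} if $\Tor^N_n(k,k)$ is concentrated in degree $n$ for every $n$. This holds if $k$ has a graded free resolution whose $n$-th term is generated in degree $n$.

\subsection{Exactness and dimension}

Let $D\subseteq U$ be the subalgebra generated by $\cT$. We filter it by $\cT^0:=H$ and the powers $\cT^p$, and call the associated graded algebra $G$. Its components lie in ${}_H\M_H^U$. Moreover $G_1=\cE$, and $\cR$ is the kernel of $G_1\otimes_HG_1\to G_2$. Consider the complex of left $H$-modules
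\[
\mathsf B_n(G)=G_{>0}^{\otimes_Hn}\otimes_Hk,\qquad(g_1|\dots|g_n)\mapsto\sum_{i=1}^{n-1}(-1)^i(g_1|\dots|g_ig_{i+1}|\dots|g_n).
\]
It has an internal grading, in which $\mathsf B_n(G)$ starts in degree $n$. By Lemma \ref{LemMonoidal} and (T), its $n$-th homology in internal degree $n$ is $\cK_n\otimes_Hk=\fC_n$.

\begin{definition}
We call $T$ \emph{Koszul} if the $n$-th homology of $\mathsf B_\bullet(G)$ is concentrated in internal degree $n$ for every $n$.
\end{definition}

The next proof is a relative version of the argument in \cite{Pri}.

\begin{proposition}\label{PropResolution}
The spaces $\mathsf P_n=D\otimes_H\fC_n$ form a subcomplex of $\W_\bullet$, and $\W_\bullet=U\otimes_D\mathsf P_\bullet$. If $T$ is Koszul, then $\mathsf P_\bullet$ is a resolution of the trivial $D$-module $k$. If in addition each $G_p$ is a free right $H$-module of finite rank $g_p$, then
\[
\Big(\sum_pg_pt^p\Big)\Big(\sum_n(-t)^n\dim\fC_n\Big)=1.
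\]
\end{proposition}

\begin{proof}
Let $c\in\fC_n$ and put $Y=(U/H)^{\otimes_H(n-1)}\otimes_Hk$. By \eqref{eq:bar}, $b(1\otimes c)$ lies in $\cT\otimes_HY$, and its image in $\cE\otimes_HY$ is $c$. It also lies in $U\otimes_H\fC_{n-1}$. As $U/\cT$ is flat, it lies in $\cT\otimes_H\fC_{n-1}$. This proves the first claim.

It also shows that the subspaces $\cT^{p-n}\otimes_H\fC_n$, for $p\ge0$, filter $\mathsf P_\bullet$ by subcomplexes. The associated graded complex is the subcomplex $G\otimes_H\fC_\bullet$ of the bar resolution $G\otimes_H\mathsf B_\bullet(G)$ of $k$. Filter these two complexes by the degree of the first factor. This filtration is finite in each internal degree. On the associated graded complexes, the inclusion becomes $G\otimes_H-$ applied to $(\fC_\bullet,0)\hookrightarrow\mathsf B_\bullet(G)$. If $T$ is Koszul, this is a quasi-isomorphism because $G$ is flat. Hence $G\otimes_H\fC_\bullet$ resolves $k$, and so does $\mathsf P_\bullet$. The last formula is the Euler characteristic of $G\otimes_H\fC_\bullet$ in each internal degree.
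\end{proof}

\subsection{A factorization criterion}

The following criterion is what we verify for flag manifolds.

\begin{proposition}\label{PropCriterion}
Let $\ft_1,\dots,\ft_r\subseteq\ker\varepsilon$ be finite-dimensional subspaces of $U$ with sum $\ft$, and let $N_i$ be the subalgebra generated by $\ft_i$. Assume the following.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\Delta(\ft)\subseteq(k1\oplus\ft)\otimes U$, and $H\ft_i\subseteq\ft_iH$ for all $i$.
\item $N_i=\bigoplus_p\ft_i^p$ is a Koszul algebra with Hilbert series $(1-t)^{-\dim\ft_i}$.
\item The multiplication map $N_1\otimes\dots\otimes N_r\otimes H\to U$ is injective.
\item For $i<j$ we have $\ft_j\ft_i\subseteq\ft_i\ft_j+H+\ft H+\sum_{l,l'<j}\ft_l\ft_{l'}H$.
\end{enumerate}
Then the image $T$ of $\ft$ in $C$ is a Koszul quantum tangent space with $\cT=H\oplus\ft H$, and $\dim\fC_n=\binom{\dim\ft}{n}$ for all $n$.
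\end{proposition}

\begin{proof}
By (a), $T$ is a quantum tangent space, and $H+\ft H$ is a subobject of $U$ in $\M_H^U$ with image $ke\oplus T$. By (T) it equals $\cT$.

Order $\N^r$ by declaring $a<a'$ if $|a|<|a'|$, or if $|a|=|a'|$ and $a_j<a'_j$ for the largest $j$ with $a_j\ne a'_j$. Here $|a|=\sum_ia_i$. This order is compatible with addition. The \emph{content} of a product $\ft_{i_1}\cdots\ft_{i_p}$ is the vector that counts how often each index occurs. Let $D_a$ be the sum of the spaces $\ft_{i_1}\cdots\ft_{i_p}H$ of content at most $a$, and define $D_{<a}$ likewise. By (a) these are $H$-bimodules, and $D_aD_{a'}\subseteq D_{a+a'}$.

Put $\ft^a=\ft_1^{a_1}\cdots\ft_r^{a_r}$. In (d), all terms after the first have smaller content than $\ft_i\ft_j$. Hence every product of content $a$ is contained in $\ft^a+D_{<a}$. By induction and (c),
\[
D_a=\bigoplus_{a'\le a}\ft^{a'}\otimes H,\qquad\cT^p=\bigoplus_{|a|\le p}\ft^a\otimes H.
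\]
So each $G_p$ is a free right $H$-module, and $\sum g_pt^p=(1-t)^{-\dim\ft}$ by (b). In view of Proposition \ref{PropResolution}, it remains to show that $T$ is Koszul.

Let $G'=\bigoplus_aD_a/D_{<a}$. By the previous paragraph, $N=\bigoplus_a\ft^a$ is an $\N^r$-graded subalgebra of $G'$, and $G'=N\otimes H$. The $D_a$ induce on each $G_p$ a finite filtration by bimodules, whose subquotients are free right $H$-modules. They therefore induce a filtration of $\mathsf B_\bullet(G)$ which is finite in each internal degree, with associated graded complex
\[
(G'_{>0})^{\otimes_Hn}\otimes_Hk=N_{>0}^{\otimes n}.
\]
This is the ordinary bar complex that computes $\Tor^N(k,k)$. It is thus enough to show that $N$ is Koszul.

We use the standard argument for twisted tensor products (compare \cite{PP}), by induction on $r$. The algebra $N$ contains the algebras $N_i$, and $N=N_1\otimes\dots\otimes N_r$. Let $N'$ be the part of $N$ whose last degree is zero. It is both a subalgebra and a quotient algebra of $N$, and it is Koszul by induction. Moreover $N$ is free as a right $N_r$-module, and $N'=N\otimes_{N_r}k$ as a left $N$-module. Hence $\Tor_j^N(k,N')=\Tor_j^{N_r}(k,k)$. This space is concentrated in degree $j$, so it is a trivial right $N'$-module. In the change of rings spectral sequence
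\[
\Tor_i^{N'}\big(\Tor^N_j(k,N'),k\big)\Longrightarrow\Tor^N_{i+j}(k,k),
\]
the left-hand side is then concentrated in degree $i+j$. Thus $N$ is Koszul.
\end{proof}

\section{Relation to differential calculi}\label{SecDuality}

Condition (F) is not needed in this section. Let $\mathcal C$ be a class of finite-dimensional $U$-modules which contains $k$ and is closed under direct sums, tensor products and duals. Let $A\subseteq U^*$ be its Hopf algebra of matrix coefficients, a left $U$-module by $x\triangleright a=a_{(1)}\,a_{(2)}(x)$. The $H$-invariants form a left coideal subalgebra $B\subseteq A$, which we also view as a subalgebra of $C^*$ \cite[Section 4.3]{Ben}. We consider the following condition.
\begin{itemize}
\item[(D)] $A$ is faithfully flat as a right $B$-module, $B$ separates the elements of $C$, and $H$ separates the elements of $\bar A=A/B^+A$.
\end{itemize}
The first two parts are also assumed in \cite[Theorem 6.9]{Ben}. The third is not listed there. It ensures that annihilators of $H$-submodules are $\bar A$-subcomodules, a fact that is used in \cite{Ben} as well.

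\begin{lemma}\label{LemSemisimple}
Suppose that the antipode of $A$ is bijective and that all modules in $\mathcal C$ are semisimple over $H$. Then the first and third parts of \textup{(D)} hold.
\end{lemma}

\begin{proof}
The first part is \cite[Theorem 2.2]{MS}. For the third, let $a(x)=f(xv)$ be a matrix coefficient of $V\in\mathcal C$ which vanishes on $H$. Choose an $H$-linear projection $p$ of $V$ onto $Hv$, and dual bases $v_i$, $v^i$. The functionals $b_i(x)=f(x_{(1)}\,p\,S(x_{(2)})v_i)$ lie in $B$, since $p$ commutes with $H$. They lie in $B^+$, since $fp=0$. With $a_i(x)=v^i(xv)$ we get $\sum_i(b_ia_i)(x)=f(xpv)=a(x)$.
\end{proof}

\subsection{Perfect pairings}

Assume (D). The functor $\Phi(\cF)=\cF/B^+\cF$ is an equivalence from ${}_B^A\M$ to left $\bar A$-comodules, with inverse $A\ct_{\bar A}-$ \cite{Tak}. As in \cite[Definition 4.13]{Ben}, a pairing between $\cF\in{}_B^A\M_B$ and $M\in{}^C_U\M^C$ is \emph{admissible} if
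\[
\langle bfb',m\rangle=b(m_{(-1)})\langle f,m_{(0)}\rangle b'(m_{(1)}),\qquad\langle f,xm\rangle=f_{(-1)}(x)\langle f_{(0)},m\rangle
\]
for $b,b'\in B$ and $x\in U$. We call it \emph{perfect} if, in addition, it induces a non-degenerate pairing between $\Phi(\cF)$ and $\co M$, and these spaces are finite-dimensional.

Let $\cF^\vee$ be the space of all $\phi\in\cF^*$ for which there is an element $\phi_{(-1)}\otimes\phi_{(0)}\in C\otimes\cF^*$ with $\phi(bf)=b(\phi_{(-1)})\phi_{(0)}(f)$ for all $b$ and $f$. Since $B$ separates $C$, the usual argument for rational modules shows that this defines a left $C$-coaction on $\cF^\vee$.

\begin{lemma}\label{LemPerfect}
Consider an admissible pairing between $\cF$ and $M$.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item $M$ separates $\cF$ if and only if $\co M$ separates $\Phi(\cF)$.
\item If the pairing is perfect, then the induced map $M\to\cF^\vee$ is bijective.
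\item If it is perfect, and so is a pairing between $\cG$ and $N$, then the product pairing between $\cF\otimes_B\cG$ and $M\ct N$ is perfect.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $Z\subseteq\Phi(\cF)$ be the annihilator of $\co M$. It is stable under the maps $v\mapsto v_{(-1)}(h)v_{(0)}$ for $h\in H$. By (D) it is a subcomodule, so $Z=\Phi(\mathcal Z)$ for a subobject $\mathcal Z\subseteq\cF$ in ${}^A_B\M$. Being an $A$-subcomodule that annihilates $\co M$, the space $\mathcal Z$ annihilates $U\cdot\co M=M$. Conversely, $M^\perp$ is a subobject of $\cF$ with $\Phi(M^\perp)\subseteq Z$. Hence $\Phi(M^\perp)=Z$.

(2) Let $U$ act on $\cF^*$ by $(x\phi)(f)=f_{(-1)}(x)\phi(f_{(0)})$. For $\phi\in\cF^\vee$ we find
\[
(x\phi)(bf)=b_{(1)}(x_{(1)})f_{(-1)}(x_{(2)})\,\phi(b_{(2)}f_{(0)})=b(x_{(1)}\phi_{(-1)})\,(x_{(2)}\phi_{(0)})(f).
\]
So $\cF^\vee\in{}_U^C\M$, and its coinvariants are $\Phi(\cF)^*$. The map $M\to\cF^\vee$ is a morphism in ${}^C_U\M$ which is bijective on coinvariants. Now apply (S).

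(3) The product pairing is well defined by \cite[Lemma 6.4]{Ben}, and it is admissible because $U$ acts diagonally on $M\ct N$. Choose a finite-dimensional $A$-subcomodule $\cG_0\subseteq\cG$ which maps onto $\Phi(\cG)$. Then $\Phi(\cG/B\cG_0)=0$, so $\cG=B\cG_0$. Therefore $\Phi(\cF\otimes_B\cG)=\Phi(\cF)\otimes_B\cG$ is finite-dimensional. Put $X=\co M$. Then $\Phi(\cF)=X^*$, with the right $B$-action dual to the right $C$-coaction on $X$. Any $B$-linear map $X^*\to\cG^*$ thus takes values in $\cG^\vee=N$. It follows that
\[
\Phi(\cF\otimes_B\cG)^*=\Hom_B(X^*,\cG^*)=\Hom_B(X^*,N)=X\ct N=\co(M\ct N),
\]
where the third equality holds because $B$ separates $C$.
\end{proof}

\subsection{The codifferential prolongation is maximal}

We recall the constructions of \cite[Section 6]{Ben}. The universal first-order differential calculus $(\Omega_u^1,d_u)$ of $B$ is paired admissibly with $\W^u_1$ by $\langle a\,d_ub,w\rangle=a(w_{(-1)})b(\delta w_{(0)})$. For $\W_1=U\otimes_HT$ put $I^1=\W_1^\perp$. Then $\Omega^1=\Omega^1_u/I^1$ is a left $A$-covariant calculus. Its maximal prolongation, which we denote by $\Omega^\bullet(T)$, has the components $(\Omega^1)^{\otimes_Bn}/I^n$ for $n\ge2$. Here $I^2$ is the bimodule generated by the elements $\sum da_i\otimes db_i$ with $\sum a_i\,d_ub_i\in I^1$, and
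\[
I^n=\sum_{i+j+2=n}(\Omega^1)^{\otimes_Bi}\otimes_BI^2\otimes_B(\Omega^1)^{\otimes_Bj}.
\]
The \emph{codifferential prolongation} has the components $(\Omega^1)^{\otimes_Bn}/\W_n^\perp$. It is a differential calculus satisfying $\langle d\omega,w\rangle=\langle\omega,\delta w\rangle$ \cite[Theorem 6.5]{Ben}.

\begin{theorem}\label{ThmDuality}
Assume \textup{(D)} and let $T$ be any finite-dimensional quantum tangent space. Then the codifferential prolongation equals the maximal prolongation $\Omega^\bullet(T)$. Moreover $\Phi(\Omega^n(T))\cong\fC_n^*$, and there is an isomorphism of complexes
\[
\Omega^\bullet(T)\cong\Hom_U(\W_\bullet,A).
\]
\end{theorem}

\begin{proof}
By construction $\W_1$ separates $\Omega^1$, so $T$ separates $\Phi(\Omega^1)$ by Lemma \ref{LemPerfect}(1). Since $\langle db,1\otimes t\rangle=b(t)$, the space $\Phi(\Omega^1)$ also separates $T$. Thus the pairing of $\Omega^1$ with $\W_1$ is perfect. By Lemma \ref{LemPerfect}(3), so is the pairing of $(\Omega^1)^{\otimes_Bn}$ with $\W_1^{\ct n}$.

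We claim that the annihilator $(I^1)^\perp\subseteq\W_1^u$ is $\W_1$. The space $\Omega_u^1$ separates $\W^u_1$, because $B$ separates $C$ and $w\mapsto w_{(-1)}\otimes\delta w_{(0)}$ is injective. Hence $(I^1)^\perp$ embeds into $(\Omega^1)^*$. It is a subcomodule of $\W_1^u$ \cite[Proposition 6.3]{Ben}, so its image lies in $(\Omega^1)^\vee$. By Lemma \ref{LemPerfect}(2), its subspace $\W_1$ already maps onto $(\Omega^1)^\vee$. This proves the claim.

Since $\varepsilon\delta=0$, for $w\in\W_1\ct\W_1$ we have
\[
\Big\langle\sum da_i\otimes db_i,\,w\Big\rangle=\Big\langle\sum a_i\,d_ub_i,\,\check\delta w\Big\rangle.
\]
By the claim and Lemma \ref{LemIntrinsic}, the annihilator of the generators of $I^2$ is $\W_2$. This is a sub-bicomodule, so $(I^2)^\perp=\W_2$. As $\Omega^1$ separates $\W_1$, an element of $\W_1^{\ct n}$ annihilates the summand of $I^n$ with index $(i,j)$ if and only if it lies in $\W_1^{\otimes i}\otimes\W_2\otimes\W_1^{\otimes j}$. Therefore $(I^n)^\perp=\W_n$.

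It follows that $\Phi(\Omega^n(T))^*=\co(\W_1^{\ct n})\cap(I^n)^\perp=\fC_n$. By Lemma \ref{LemPerfect}(1), $\W_n$ separates $\Omega^n(T)$, which means that $I^n=\W_n^\perp$. Finally, since $H$ separates $\bar A$,
\[
\Omega^n(T)\cong A\ct_{\bar A}\fC_n^*=\Hom_H(\fC_n,A)=\Hom_U(\W_n,A).
\]
This map sends $\omega$ to $w\mapsto\omega_{(-1)}\langle\omega_{(0)},w\rangle$. It respects the differentials, because $d$ is colinear and adjoint to $\delta$.
\end{proof}

As usual, we call $\dim\Phi(\Omega^n(T))$ the \emph{dimension} of $\Omega^n(T)$.

\section{Codifferential calculi on quantized flag manifolds}\label{SecFlags}

\subsection{Cominuscule chains}

Let $k=\C$, and let $q\in\C^\times$ not be a root of unity. Let $\fg$ be a simple Lie algebra with simple roots $\Pi=\{\alpha_1,\dots,\alpha_r\}$, positive roots $\Sigma^+$ and Weyl group $W$. We take $U=U_q(\fg)$ with the conventions of \cite[Section 7.1]{Ben}, so that
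\[
\Delta(E_i)=E_i\otimes K_i+1\otimes E_i,\qquad\Delta(\tilde F_i)=\tilde F_i\otimes K_i+1\otimes\tilde F_i,\qquad\tilde F_i:=F_iK_i.
\]
We also index the generators by the simple roots themselves. The weight of an element of $U$ is its degree in the grading by the root lattice.

Fix $J\subsetneq\Pi$. Let $\Sigma_J^+$ be the set of positive roots in the span of $J$, and put $d=|\Sigma^+\setminus\Sigma_J^+|$. Let $H=U_q(\mathfrak l_J)$ be generated by all $K_i^{\pm1}$ and by the $E_i,F_i$ with $\alpha_i\in J$. Let $P^+$ be generated by $H$ and all $E_i$, and $P^-$ by $H$ and all $F_i$. The Hopf algebra $U$ is pointed and faithfully flat over $H$ \cite[Proposition 7.1]{Ben}, so (F) holds. For $\mathcal C$ we take the finite-dimensional modules of type 1. Then $A=\mathcal O_q(G)$, and $B=\mathcal O_q(G/L_J)$ is the quantized flag manifold.

\begin{definition}\label{DefChain}
Let $\gamma_1,\dots,\gamma_m$ be an enumeration of $\Pi\setminus J$, and put $J_j=J\cup\{\gamma_1,\dots,\gamma_j\}$. We call it a \emph{cominuscule chain} if, for each $j$, the coefficient of $\gamma_j$ in every root of $\Sigma^+_{J_j}$ is at most $1$. We call the chain \emph{linear} if, in every positive root of $\fg$, the coefficients of $\gamma_1,\dots,\gamma_m$ are $0$ or $1$ and those equal to $1$ are consecutive.
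\end{definition}

\begin{example}\label{ExChains}
We use Bourbaki's numbering.
\begin{enumerate}[label=(\arabic*)]
\item The irreducible flag manifolds are those with a chain of length $m=1$. Such a chain is linear.
\item In type $A_r$, every enumeration of every $\Pi\setminus J$ is a cominuscule chain. The increasing and the decreasing enumeration are linear.
\item In types $C_r$ and $D_r$, every $J$ with $\alpha_r\notin J$ admits a cominuscule chain: take $\gamma_m=\alpha_r$ and use (2). The inclusions $A_1\subset B_2\subset\dots\subset B_r$ and $D_5\subset E_6\subset E_7$ then show that $J=\emptyset$ admits one in all types except $G_2$, $F_4$ and $E_8$.
\item If $\Pi\setminus J$ consists of two roots which have coefficient $1$ in the highest root, then both enumerations are linear chains. This occurs in types $D_r$ and $E_6$, as well as in type $A_r$.
\end{enumerate}
\end{example}

We will use the quantum BGG resolution. Let $W^J=\{w\in W\mid w^{-1}\Sigma_J^+\subseteq\Sigma^+\}$ and $w\cdot\lambda=w(\lambda+\rho)-\rho$. Write $V(\lambda)$ and $L(\mu)$ for the simple finite-dimensional modules of $U$ and $H$ with the given highest weights. We view $H$-modules as $P^\pm$-modules on which the additional generators act by zero. Heckenberger and Kolb \cite{HK07a} prove, for all $q$ that are not roots of unity, that $V(\lambda)$ has a resolution by $U$-modules with $n$-th term
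\begin{equation}\label{eq:BGG}
\bigoplus_{w\in W^J,\ \ell(w)=n}U\otimes_{P^+}L(w\cdot\lambda).
\end{equation}
Twisting by the automorphism $E_i\leftrightarrow F_i$, $K_i\mapsto K_i^{-1}$ gives a resolution of $V(\lambda)^*$ with $n$-th term
\begin{equation}\label{eq:BGGdual}
\mathsf G_n(\lambda)=\bigoplus_{w\in W^J,\ \ell(w)=n}U\otimes_{P^-}L(w\cdot\lambda)^*.
\end{equation}

\subsection{Tangent spaces attached to a chain}

Fix a cominuscule chain, and put $H_j=U_q(\mathfrak l_{J_j})$, so that $H_0=H$ and $H_m=U$. Let $Q_j^+$ be the Hopf subalgebra generated by all $K_i^{\pm1}$ and the $E_i$ with $\alpha_i\in J_j$. Define $Q_j^-$ in the same way with the $F_i$. The right adjoint action $y\ad x=S(x_{(1)})yx_{(2)}$ satisfies
\begin{equation}\label{eq:ad}
yx=x_{(1)}(y\ad x_{(2)}),\qquad(yz)\ad x=(y\ad x_{(1)})(z\ad x_{(2)}).
\end{equation}
Let $Q$ be one of the above Hopf subalgebras, and let $Z\subseteq U$ be stable under $\ad\,Q$. Then
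\begin{equation}\label{eq:flip}
Z\otimes Q\to Q\otimes Z,\qquad z\otimes x\mapsto x_{(1)}\otimes z\ad x_{(2)},
\end{equation}
commutes with the multiplication maps to $U$. It is bijective, with inverse $x\otimes z\mapsto z\ad S^{-1}(x_{(2)})\otimes x_{(1)}$. We now set
\[
\ft_j^+=E_{\gamma_j}\ad H_{j-1},\qquad\ft_j^-=\tilde F_{\gamma_j}\ad H_{j-1}.
\]
Let $N_j^\pm$ be the subalgebra generated by $\ft_j^\pm$, and put $N^\pm=N_1^\pm\cdots N_m^\pm$. Let $T^\pm$ be the image of $\sum_j\ft_j^\pm$ in $C$.

The next lemma concerns one cominuscule step at a time, and is known in essence \cite{Keb,Zw,KT,Tan}. We prove it in our conventions.

\begin{lemma}\label{LemStep}
The following hold for $1\le j\le m$.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item For $x\in\ft_j^\pm$ we have $\Delta(x)=1\otimes x+x'\otimes x''$ with $x'\otimes x''\in\ft_j^\pm\otimes H_{j-1}$.
\item Multiplication gives bijections $Q^\pm_{j-1}\otimes N_j^\pm\to Q_j^\pm$ and $N_j^-\otimes H_{j-1}\otimes N_j^+\to H_j$. It also gives bijections
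\[
N_1^-\otimes N_1^+\otimes\dots\otimes N_m^-\otimes N_m^+\otimes H\to U,\qquad N^\pm\otimes H\to P^\pm,\qquad N^\mp\otimes P^\pm\to U.
\]
\item The weights of $\ft_j^\pm$ are the $\pm\beta$ with $\beta\in\Sigma^+_{J_j}\setminus\Sigma^+_{J_{j-1}}$, each with multiplicity one. The algebra $N_j^\pm=\bigoplus_p(\ft_j^\pm)^p$ is Koszul, with Hilbert series $(1-t)^{-\dim\ft_j^\pm}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\gamma=\gamma_j$.

(1) For $y\in\{E_\gamma,\tilde F_\gamma\}$ and $h\in H_{j-1}$ we have
\[
\Delta(y\ad h)=1\otimes y\ad h+y\ad h_{(2)}\otimes S(h_{(1)})K_\gamma h_{(3)}.
\]

(2) For $\alpha_i\ne\gamma$ the defining relations give $E_\gamma\ad F_i=0$ and $\tilde F_\gamma\ad E_i=0$. By the triangular decomposition of $H_{j-1}$,
\begin{equation}\label{eq:generated}
\ft_j^+=E_\gamma\ad Q^+_{j-1},\qquad\ft_j^-=\tilde F_\gamma\ad Q_{j-1}^-.
\end{equation}
Let $\pi\colon Q_j^\pm\to Q_{j-1}^\pm$ be the Hopf algebra projection which kills $E_\gamma$, respectively $F_\gamma$. Put $N=\{x\in Q_j^\pm\mid\pi(x_{(1)})\otimes x_{(2)}=1\otimes x\}$. By the fundamental theorem of Hopf modules, $Q^\pm_{j-1}\otimes N\to Q_j^\pm$ is bijective. By (1), the subalgebra $N$ contains $N_j^\pm$. By \eqref{eq:ad}, $Q_{j-1}^\pm N_j^\pm$ is a subalgebra, and it contains the generators of $Q^\pm_j$. Hence $N=N_j^\pm$, which gives the first bijection.

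Let $U^0$ be generated by the $K_i^{\pm1}$. The triangular decomposition says that $H_j\cong Q_j^\mp\otimes_{U^0}Q_j^\pm$. Together with the first bijection and \eqref{eq:flip}, it yields
\[
H_j\cong N_j^-\otimes H_{j-1}\otimes N_j^+\cong H_{j-1}\otimes N_j^-\otimes N_j^+.
\]
Iterating this and moving $H$ to the right by \eqref{eq:flip} gives the first displayed bijection. In the same way $Q_m^\pm\cong Q_0^\pm\otimes N^\pm$ and $U\cong N^\mp\otimes H\otimes N^\pm$. By (1) and \eqref{eq:ad}, for any signs $\sigma,\tau$,
\begin{equation}\label{eq:cross}
\ft_j^\sigma\ft_i^\tau\subseteq\ft_i^\tau\ft_j^\sigma+\ft_j^\sigma\qquad(i<j).
\end{equation}
So $N^\pm$ is a subalgebra, and $N^\pm H=HN^\pm=P^\pm$. The last two bijections follow.

(3) By the first bijection in (2) and the PBW theorem, the character of $N_j^\pm$ is $\prod_\beta(1-e^{\pm\beta})^{-1}$, where $\beta$ runs over $\Sigma^+_{J_j}\setminus\Sigma^+_{J_{j-1}}$. Each such $\beta$ contains $\gamma$ exactly once. By \eqref{eq:generated}, $(\ft_j^\pm)^p$ is the part of $N^\pm_j$ on which $\gamma$ has coefficient $\pm p$. This gives the weights and the Hilbert series.

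For Koszulity we may replace $\fg$ by the simple Lie algebra whose diagram is the component of $\gamma$ in $J_j$, and $q$ by a suitable power. This does not change $N_j^\pm$, and reduces us to $m=1$. By (2), the resolutions \eqref{eq:BGG} and \eqref{eq:BGGdual} for $\lambda=0$ are free resolutions of $\C$ over $N_1^-$ and $N_1^+$, respectively. Grade them by the absolute value of the coefficient of $\gamma$ in the weight. For $w\in W^J$, the weight $-w\cdot0=\rho-w\rho$ is a sum of $\ell(w)$ roots in $\Sigma^+\setminus\Sigma_J^+$. So the $n$-th terms are generated in degree $n$.
\end{proof}

For the de Rham complex we must also move $\ft_j^+$ past $\ft_j^-$. This is where linearity of the chain is used. Put
\[
\cT_j=H+\sum_{i\le j}(\ft_i^++\ft_i^-)H.
\]
By \eqref{eq:flip} this is an $H$-bimodule.

\begin{lemma}\label{LemMixed}
If the chain is linear, then $\ft_j^+\ft_j^-\subseteq\ft_j^-\ft_j^++\cT_{j-1}\cT_{j-1}$ for all $j$.
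\end{lemma}

\begin{proof}
Write $E,\tilde F,K$ for the generators attached to $\gamma_j$, and put $\fa^+=E\ad H$ and $\fa^-=\tilde F\ad H$. Let $H_{j-1}$ act diagonally on $\ft_j^+\otimes\ft_j^-$. Then
\begin{align}
(u\ad x)\otimes v&=\big(u\otimes v\ad S^{-1}(x_{(2)})\big)\ad x_{(1)},\label{eq:I1}\\
u\otimes(v\ad x)&=\big(u\ad S(x_{(1)})\otimes v\big)\ad x_{(2)}.\label{eq:I2}
\end{align}
As in \eqref{eq:generated}, $\fa^+=E\ad Q_0^+$, and $Q_0^+$ preserves the line $\C\tilde F$. So \eqref{eq:I1} shows that $(E\otimes\tilde F)\ad H$ contains $\fa^+\otimes\tilde F$. By \eqref{eq:I2} it equals $\fa^+\otimes\fa^-$.

The space $Z=\ft_j^-\ft_j^+$ is stable under $\ad\,H_{j-1}$, and $Z\cap H_{j-1}=0$ by Lemma \ref{LemStep}(2). With $q'=q^{(\gamma_j,\gamma_j)/2}$ we have
\[
E\tilde F-q'^{-2}\tilde FE=\frac{K^2-1}{q'-q'^{-1}}.
\]
Acting with $H$ and using \eqref{eq:ad}, we obtain
\begin{equation}\label{eq:Y}
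\fa^+\fa^-+Z=Y\oplus Z,\qquad Y:=(K^2-1)\ad H\subseteq H.
\end{equation}
For $j=1$ this proves the lemma.

Let $j\ge2$, and put $L=H_{j-2}$ and $\fs^\pm=\ft^\pm_{j-1}$. The weights of $\ft_j^+$ are roots containing $\gamma_j$. By linearity, such a root either contains none of $\gamma_1,\dots,\gamma_{j-1}$, or contains $\gamma_{j-1}$ exactly once. By \eqref{eq:generated}, $\fa^\pm$ is therefore the part of $\ft_j^\pm$ on which $\gamma_{j-1}$ has coefficient zero. In particular it is stable under $\ad\,L$. Since $Q^\pm_{j-1}=Q^\pm_{j-2}N^\pm_{j-1}$, we also get
\[
\ft_j^\pm=\fa^\pm+\fa^\pm\ad\fs^\pm.
\]
For $x\in\fs^\pm$ write $\Delta(x)=1\otimes x+x'\otimes x''$ with $x'\otimes x''\in\fs^\pm\otimes L$. If $x\in\fs^+$, then $\fa^-\ad S^{-1}(x)=0$ for weight reasons. So \eqref{eq:I1} gives the first of the following inclusions, and \eqref{eq:I2} with $x\in\fs^-$ gives the second:
\[
\ft_j^+\otimes\fa^-\subseteq(\fa^+\otimes\fa^-)\ad(\C+\fs^+),\qquad\ft_j^+\otimes\ft_j^-\subseteq(\ft_j^+\otimes\fa^-)\ad(\C+\fs^-).
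\]
Multiplying in $U$ and using \eqref{eq:Y}, we find
\begin{equation}\label{eq:almost}
\ft_j^+\ft_j^-\subseteq Z+\big(Y\ad(\C+\fs^+)\big)\ad(\C+\fs^-).
\end{equation}

Let $Y'\subseteq U$ be any subspace stable under $\ad\,L$. For $y\in Y'$ and $x\in\fs^\pm$, equation \eqref{eq:ad} gives $y\ad x=yx-x'(y\ad x'')$. Hence
\[
Y'\ad(\C+\fs^\pm)\subseteq Y'+Y'\fs^\pm+\fs^\pm Y',
\]
and the right-hand side is again stable under $\ad\,L$. By \eqref{eq:Y}, the space $Y=(\fa^+\fa^-+Z)\cap H_{j-1}$ is stable under $\ad\,L$, so we may apply this twice, starting with $Y'=Y$. As $Y\subseteq H$, the first application lands in $\cT_{j-1}$ and the second in $\cT_{j-1}\cT_{j-1}$. The lemma now follows from \eqref{eq:almost}.
\end{proof}

The last preparation is a standard non-degeneracy statement.

\begin{lemma}\label{LemSeparation}
Condition \textup{(D)} holds.
\end{lemma}

\begin{proof}
By Lemma \ref{LemSemisimple} we need only show that $B$ separates $C$. By Lemma \ref{LemStep}(2), a non-zero element of $C$ is the class of $c=\sum_ix_iy_i$, where the $x_i\in N^+$ are linearly independent weight vectors and $0\ne y_i\in N^-$. Let $\lambda$ be a large multiple of the sum of the fundamental weights attached to $\Pi\setminus J$. Let $v\in V(\lambda)$ be a highest weight vector and $v'\in V(\lambda)^*$ a lowest weight vector. Then $v'\otimes v$ is $H$-invariant. By the terms $n=0,1$ of \eqref{eq:BGG} and \eqref{eq:BGGdual}, the maps $y\mapsto yv$ on $N^-$ and $x\mapsto xv'$ on $N^+$ are injective up to any prescribed height once $\lambda$ is large enough.

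Since $\Delta(N^-)\subseteq N^-\otimes U$, we have $y_i(v'\otimes v)=v'\otimes y_iv$. By \eqref{eq:generated} the $x_i$ are polynomials in the generators $E_l$. If $x_i$ has weight $\beta_i$, then $\Delta(x_i)$ is therefore $x_i\otimes K_{\beta_i}$ plus terms whose first factor has smaller height. The component of $c(v'\otimes v)$ with first factor of maximal height is thus $\sum x_iv'\otimes K_{\beta_i}y_iv$, summed over the $x_i$ of maximal height. It is non-zero. So some matrix coefficient $u\mapsto f(u(v'\otimes v))$, which is an element of $B$, does not vanish on $c$.
\end{proof}

\subsection{Dolbeault and de Rham complexes of classical dimension}

\begin{theorem}\label{ThmDimension}
Let $q$ not be a root of unity, and fix a cominuscule chain for $J$.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item The spaces $T^+$ and $T^-$ are Koszul quantum tangent spaces, with $D=P^+$ and $D=P^-$ respectively. The covariant differential calculi $\Omega^\bullet(T^\pm)$ on $\mathcal O_q(G/L_J)$ have dimension $\binom dn$ in degree $n$.
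\item If the chain is linear, then $T=T^+\oplus T^-$ is a Koszul quantum tangent space with $D=U$. The calculus $\Omega^\bullet(T)$ has dimension $\binom{2d}n$ in degree $n$.
\end{enumerate}
\end{theorem}

\begin{proof}
We apply Proposition \ref{PropCriterion} to $\ft_1^\pm,\dots,\ft_m^\pm$ in case (1), and to $\ft_1^-,\ft_1^+,\dots,\ft_m^-,\ft_m^+$ in case (2). Condition (a) follows from Lemma \ref{LemStep}(1) and \eqref{eq:flip}. Conditions (b) and (c) follow from parts (3) and (2) of that lemma. Condition (d) is \eqref{eq:cross}, together with Lemma \ref{LemMixed} in case (2). We have $\sum_j\dim\ft_j^\pm=d$, and $D$ is generated by $H$ and the chosen subspaces. This gives $D$ and $\dim\fC_n$. Theorem \ref{ThmDuality} and Lemma \ref{LemSeparation} transfer the dimensions to the differential calculi.
\end{proof}

\begin{remark}\label{RemExamples}
Take $\fg=\mathfrak{sl}_{r+1}$, $J=\emptyset$ and the decreasing enumeration. Then $\sum_j\ft_j^+$ is spanned by the elements $E_i\ad(E_{i+1}\cdots E_l)$, which are multiples of the root vectors used in \cite{OS}. For $r=2$, the space $T$ is the tangent space of \cite{COR}. In that case the coproduct of $[E_1\ad E_2]$ contains the term $(q^{-1}-q)[E_1]\otimes[E_2]$. So the coaction on $T^+$ is not trivial, and \cite[Theorems 5.10 and 6.9]{Ben} do not apply.
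\end{remark}

\subsection{BGG resolutions and cohomology}

For $D=P^+$ or $D=U$, let $\mathcal A_D$ be the category of $D$-modules that are sums of finite-dimensional $H$-modules of type 1. Its objects are semisimple over $H$. Let $V$ be a finite-dimensional $H$-module of type 1. By Lemma \ref{LemStep}(2) and \eqref{eq:flip}, $D\otimes_HV$ lies in $\mathcal A_D$. It is projective there, because $\Hom_D(D\otimes_HV,-)=\Hom_H(V,-)$ is exact.

Thus $\mathcal A_D$ has enough projectives, and we write $\Ext_D$ for its Ext groups. By Theorem \ref{ThmDimension} and Proposition \ref{PropResolution}, the complex $\mathsf P_\bullet$ attached to $T^+$, or to $T$ for a linear chain, is a projective resolution of $\C$ in $\mathcal A_D$. By Lemma \ref{LemStep}(2), as a $P^+$-module,
\begin{equation}\label{eq:restricted}
\mathsf G_n(\lambda)\cong\bigoplus_{w\in W^J,\ \ell(w)=n}P^+\otimes_HL(w\cdot\lambda)^*.
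\end{equation}
So $\mathsf G_\bullet(\lambda)$ is a projective resolution of $V(\lambda)^*$ in $\mathcal A_{P^+}$. The irreducible case of the next theorem is the predual form of a result in \cite{HK07b}.

\begin{theorem}\label{ThmBGG}
For any cominuscule chain, the maximal prolongation of $U\otimes_HT^+$ is, as a complex of $U$-modules, the direct sum of a contractible complex and the induced BGG complex $U\otimes_{P^+}\mathsf G_\bullet(0)$. The latter has $n$-th term
\[
\bigoplus_{w\in W^J,\ \ell(w)=n}U\otimes_HL(w\cdot0)^*.
\]
If the flag manifold is irreducible, the contractible summand is zero.
\end{theorem}

\begin{proof}
Write $\mathsf G_\bullet=\mathsf G_\bullet(0)$. There are $P^+$-linear chain maps $f\colon\mathsf G_\bullet\to\mathsf P_\bullet$ and $g\colon\mathsf P_\bullet\to\mathsf G_\bullet$ which are homotopy inverse to each other. Grade $P^+$ and both complexes by the sum of the coefficients of $\gamma_1,\dots,\gamma_m$ in the weight. The degree zero part of $P^+$ is $H$, and the graded components of both complexes are finite-dimensional.

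The modules $L(w\cdot0)^*$ are pairwise non-isomorphic, so $H\otimes_{P^+}\mathsf G_\bullet$ has zero differential. Hence $gf$ induces the identity on it. By the graded Nakayama lemma $gf$ is surjective, and by counting dimensions it is bijective. Thus $\mathsf P_\bullet\cong\mathsf G_\bullet\oplus\ker g$. The complex $\ker g$ is a bounded acyclic complex of projectives, so it is contractible. Now apply $U\otimes_{P^+}-$.

If $m=1$, then $\fC_n\subseteq\cE^{\otimes_Hn}\otimes_H\C$ is concentrated in degree $n$. So $H\otimes_{P^+}\mathsf P_\bullet$ also has zero differential, and the same argument shows that $fg$ is bijective.
\end{proof}

\begin{theorem}\label{ThmCohomology}
For any cominuscule chain, the cohomology of $\Omega^\bullet(T^+)$ is $\C$ in degree $0$ and vanishes in positive degrees. For a linear chain, the cohomology of $\Omega^\bullet(T)$ vanishes in odd degrees, and
\[
\dim H^{2n}(\Omega^\bullet(T))=\#\{w\in W^J\mid\ell(w)=n\}.
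\]
These are the Betti numbers of the classical flag manifold.
\end{theorem}

\begin{proof}
By Theorem \ref{ThmDuality} and Proposition \ref{PropResolution}, the complex in question is $\Hom_D(\mathsf P_\bullet,A)$, with $D=P^+$ or $D=U$. By the Peter--Weyl decomposition of $A$, its cohomology is
\begin{equation}\label{eq:PW}
\bigoplus_\lambda V(\lambda)^*\otimes\Ext_D^\bullet(\C,V(\lambda)).
\end{equation}
Tensoring with a finite-dimensional module is exact and has exact adjoints. Hence $\Ext_{P^+}^\bullet(X,Y)\cong\Ext^\bullet_{P^+}(Y^*,X^*)$ for finite-dimensional $X$ and $Y$. By \eqref{eq:restricted}, the groups $\Ext^\bullet_{P^+}(V(\lambda)^*,L(\mu)^*)$ are computed by a complex with the terms $\bigoplus_w\Hom_H(L(w\cdot\lambda)^*,L(\mu)^*)$. At most one $w$ contributes. We obtain the quantum form of Kostant's formula,
\begin{equation}\label{eq:Kostant}
\dim\Ext^j_{P^+}(L(\mu),V(\lambda))=\#\{w\in W^J\mid\ell(w)=j,\ w\cdot\lambda=\mu\}.
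\end{equation}
Since $\rho$ and $\lambda+\rho$ are strictly dominant, an equality $w'\cdot\lambda=w\cdot0$ forces $\lambda=0$ and $w'=w$. Taking $\mu=0$ in \eqref{eq:Kostant} therefore proves the first claim.

The functor $U\otimes_{P^+}-\colon\mathcal A_{P^+}\to\mathcal A_U$ is exact and left adjoint to restriction. So the resolution \eqref{eq:BGG} of the trivial module gives a spectral sequence
\[
E_1^{ij}=\bigoplus_{w\in W^J,\ \ell(w)=i}\Ext^j_{P^+}(L(w\cdot0),V(\lambda))\ \Longrightarrow\ \Ext_U^{i+j}(\C,V(\lambda)).
\]
By \eqref{eq:Kostant} it vanishes for $\lambda\ne0$. For $\lambda=0$ it is concentrated on the diagonal $i=j$, and $\dim E_1^{nn}$ is the number of $w\in W^J$ of length $n$. All terms have even total degree, so the spectral sequence degenerates. The second claim now follows from \eqref{eq:PW}. The same numbers count the Schubert cells of the classical flag manifold.
\end{proof}

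\begin{thebibliography}{99}

\bibitem{Ben} J.~Benner, \emph{Codifferential calculi on quantum homogeneous spaces}, arXiv:2606.09687.

\bibitem{BM} A.~Borowiec and P.~Mieszkalski, \emph{Bicovariant codifferential calculi}, arXiv:2602.12493.

\bibitem{CHP} A.~Carotenuto, C.~Hohlweg and P.~Papi, \emph{Convex orders in root systems and quantum tangent spaces}, arXiv:2610.35091.

\bibitem{COR} A.~Carotenuto, R.~\'O~Buachalla and J.~Razzaq, \emph{Noncommutative complex structures for the full quantum flag manifold of $\mathcal O_q(SU_3)$}, arXiv:2411.07767.

\bibitem{Doi} Y.~Doi, \emph{Homological coalgebra}, J. Math. Soc. Japan \textbf{33} (1981).

\bibitem{HK06} I.~Heckenberger and S.~Kolb, \emph{De Rham complex for quantized irreducible flag manifolds}, J. Algebra \textbf{305} (2006).

\bibitem{HK07a} I.~Heckenberger and S.~Kolb, \emph{On the Bernstein--Gelfand--Gelfand resolution for Kac--Moody algebras and quantized enveloping algebras}, Transform. Groups \textbf{12} (2007), arXiv:math/0605460.

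\bibitem{HK07b} I.~Heckenberger and S.~Kolb, \emph{Differential forms via the Bernstein--Gelfand--Gelfand resolution for quantized irreducible flag manifolds}, J. Geom. Phys. \textbf{57} (2007), arXiv:math/0611507.

\bibitem{Keb} M.~S.~K\'eb\'e, \emph{Sur la classification des $\mathcal O$-alg\`ebres quantiques}, J. Algebra \textbf{212} (1999).

\bibitem{KT} U.~Kr\"ahmer and M.~Tucker-Simmons, \emph{On the Dolbeault--Dirac operator of quantized symmetric spaces}, Trans. London Math. Soc. \textbf{2} (2015).

\bibitem{Mat} M.~Matassa, \emph{Equivariant quantizations of the positive nilradical and covariant differential calculi}, arXiv:2404.18544.

\bibitem{Mon} S.~Montgomery, \emph{Hopf Algebras and Their Actions on Rings}, Amer. Math. Soc., 1993.

\bibitem{MS} E.~F.~M\"uller and H.-J.~Schneider, \emph{Quantum homogeneous spaces with faithfully flat module structures}, Israel J. Math. \textbf{111} (1999).

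\bibitem{OB} R.~\'O~Buachalla, \emph{Noncommutative complex structures on quantum homogeneous spaces}, J. Geom. Phys. \textbf{99} (2016).

\bibitem{OS} R.~\'O~Buachalla and P.~Somberg, \emph{Lusztig's positive root vectors and a Dolbeault complex for the $A$-series full quantum flag manifolds}, arXiv:2312.13493.

\bibitem{PP} A.~Polishchuk and L.~Positselski, \emph{Quadratic Algebras}, Amer. Math. Soc., 2005.

\bibitem{Pos} L.~Positselski, \emph{Relative Nonhomogeneous Koszul Duality}, Birkh\"auser, 2021.

\bibitem{Pri} S.~Priddy, \emph{Koszul resolutions}, Trans. Amer. Math. Soc. \textbf{152} (1970).

\bibitem{Scha} P.~Schauenburg, \emph{Hopf algebra extensions and monoidal categories}, in: New Directions in Hopf Algebras, Cambridge Univ. Press, 2002.

\bibitem{SS} K.~Schm\"udgen and A.~Sch\"uler, \emph{Left-covariant differential calculi on $SL_q(2)$ and $SL_q(3)$}, J. Geom. Phys. \textbf{20} (1996).

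\bibitem{Schn} H.-J.~Schneider, \emph{Principal homogeneous spaces for arbitrary Hopf algebras}, Israel J. Math. \textbf{72} (1990).

\bibitem{Tak} M.~Takeuchi, \emph{Relative Hopf modules---equivalences and freeness criteria}, J. Algebra \textbf{60} (1979).

\bibitem{Tan} T.~Tanisaki, \emph{Differential calculus on quantized irreducible flag manifolds}, arXiv:2609.13687.

\bibitem{Zw} S.~Zwicknagl, \emph{$R$-matrix Poisson algebras and their deformations}, Adv. Math. \textbf{220} (2009).

\end{thebibliography}

\end{document}
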